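\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\OD}{\mathrm{OD}}
\newcommand{\ODV}{\mathrm{OD}_V}
\newcommand{\RODV}{\mathrm{ROD}_V}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\cc}{\mathfrak c}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\bv}[1]{\Vert #1\Vert}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title{OD sets smaller than the continuum consist of OD elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Cohen, random, dominating and collapse extensions of $L$, and in the
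Solovay model, every ordinal-definable set of cardinality less than the
continuum consists of ordinal-definable elements, whatever their rank.
The bound is optimal. The same holds over any ground model if parameters
from that model are allowed.
\end{abstract}

\section{Introduction}

Even a very small definable set may fail to have definable elements. There are
models of ZFC with an $\OD$ (ordinal-definable) pair of non-$\OD$ sets of reals
\cite{GL}, and with a non-empty countable $\Pi^1_2$ set of non-$\OD$ reals
\cite{KL17}. Kanovei and Lyubetsky \cite{KL18} showed that the second phenomenon
does not occur in the Cohen, random, dominating and Sacks extensions: there,
countable $\OD$ sets of reals lie in the ground model. For the Solovay model of
ZFC they obtained more, namely that countable $\OD$ sets \emph{of sets of reals}
have only $\OD$ elements. They asked whether this stronger property holds in the
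four extensions, and whether in the Solovay model it extends to countable sets
of any kind.

Two of these five cases have been settled. In the Sacks extension of $L$ the
answer is negative, by a theorem of Solovay published by Enayat and Kanovei
\cite{EK}: the non-constructible reals split into two non-$\OD$ sets which form
an $\OD$ pair. In the Cohen extension, countable $\OD$ sets of subsets of a
ground model set were treated in \cite{KL21}, and a recent note of Chen
\cite{Ch1}, with a proof credited to GPT-6 Astra, shows that countable $\OD$
sets have only $\OD$ members.\footnote{We know this note only through its title
and the account in \cite{Ch2}. Nothing below depends on it, and we claim no
novelty for the countable Cohen case.}

We settle the other three cases, for sets of any kind, and we replace
countability by the best possible bound. A set in an extension of $V$ is
$\ODV$ if it is definable there by an $\in$-formula with parameters in $V$. It
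is $\ODV(y)$ if $y$ is also allowed as a parameter, and $\RODV$ if it is
$\ODV(y)$ for a real $y$. If $V=L$ then $\ODV$ is just $\OD$. By $\cc$ we always
mean the continuum of the extension.

\begin{theorem}\label{main}
Let $N$ be a generic extension of a model $V$ of {\rm ZFC} by one of the
following forcing notions:
\begin{enumerate}
\item[\rm(I)] Cohen forcing or, more generally, $\Coll(\omega,\lambda)$ for an
infinite cardinal $\lambda$;
\item[\rm(II)] Solovay-random forcing;
\item[\rm(III)] dominating (Hechler) forcing;
\item[\rm(IV)] the Levy collapse $\Coll(\omega,{<}\kappa)$, where $\kappa$ is
inaccessible.
\end{enumerate}
Then, in $N$, all elements of any $\ODV$ set of cardinality less than $\cc$ are
$\ODV$.
\end{theorem}

\begin{theorem}\label{rod}
In case {\rm(IV)}, all elements of any $\RODV$ set of cardinality less than
$2^{\aleph_1}$ are $\RODV$.
\end{theorem}

The sets $2^\omega$ and $\cP(\omega_1)$, respectively, show that neither bound
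can be raised. Solovay's example shows that Sacks forcing cannot be added to the
list. Thus the first two problems of \cite{KL18} are now completely answered
over $L$. Theorem~\ref{main} also gives a negative answer to the random case of
Problem~8.1 in \cite{EK}, and confirms the suggestion about the Solovay model in
Problem~8.2 there.

Since the forcings are homogeneous, $\ODV$ subsets of $V$ belong to $V$.
Applying this first to the elements of a set and then to the set itself, we get
a strengthening of the Cohen, random and dominating parts of the main theorem of
\cite{KL18}.

\begin{corollary}
In the models of Theorem~\ref{main}, every $\ODV$ set of reals, or of subsets of
$V$, of cardinality less than $\cc$ belongs to $V$.
\end{corollary}

The method of \cite{KL18} intersects two generic extensions, which gives no
information about sets of higher rank. We study instead how automorphisms of
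the forcing act on a name $x$. Suppose that arbitrarily small automorphisms
change $x$. As the set containing $x$ is small, other small automorphisms
preserve $x$. Conjugating the first kind into the second, in all possible
patterns, we produce too many elements of the set. This idea comes from the
proofs of the small index property by Hodges, Hodkinson, Lascar and Shelah
\cite{HHLS} and by Lascar and Shelah \cite{LS}; see also \cite{BBM} for the
measure-preserving group.

Section~\ref{gen} contains preliminaries. In Section~\ref{coh} we carry out the
plan for the Cohen and collapse algebras and for measure-preserving maps.
Section~\ref{ran} deals with maps that distort the measure. In Section~\ref{dom}
the dominating case is reduced to the Cohen case over an intermediate model,
with the help of a theorem of Palumbo \cite{Pal}. Section~\ref{sol} treats the
Solovay model and is independent of Sections \ref{coh}--\ref{dom}.

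\section{Generators and local automorphisms}\label{gen}

Let $B\in V$ be the complete Boolean algebra of one of our forcings, and
$N=V[G]$. Conditions are non-zero elements of $B$, smaller ones being stronger.
The value of a name $x$ under a generic ultrafilter $H$ is $x[H]$.

Throughout, $X\ne\varnothing$ is a set defined in $N$ by a fixed formula with
parameters in $V$. The same letter denotes the set defined by this formula in
any $B$-generic extension. By homogeneity, our assumptions on $|X|$ are forced
by $1$. An \emph{$X$-name} is a name forced by $1$ to belong to $X$. Each
element of $X$ has an $X$-name.

A \emph{generator} is a $V$-generic ultrafilter $H\subseteq B$ in $N$ with
$V[H]=N$. The set $\Omega$ of all generators is $\ODV$, since $V[H]=N$ says that
each subset of $B$ is the $H$-value of a nice name from $V$. A \emph{local
automorphism} $h:p\to q$ is an isomorphism in $V$ of $B\res p$ onto $B\res q$,
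where $p,q$ are conditions. It takes each generator $H\ni p$ to a generator
$hH\ni q$.

\begin{lemma}\label{basic}
{\rm(i)} If $Y\subseteq\Omega$ is $\ODV$ and $H\in Y$, then there is $p\in H$
such that all generators containing $p$ belong to $Y$.

{\rm(ii)} If $H,H'\in\Omega$ then $H'=hH$ for some local automorphism $h$.
\end{lemma}

Here (i) is the forcing theorem, and (ii) is the Vop\v enka--H\'ajek theorem, see
\cite[3.5]{Gri}. If $H\ne H'$ in (ii), we can restrict $h$ so that its domain
and range are disjoint. It then extends to an involution of $B$, equal to the
identity elsewhere.

We say that $h:p\to q$ \emph{preserves} a name $x$ if $p$ forces
$x[h\dot G]=x[\dot G]$, and \emph{changes} $x$ if $p$ forces
$x[h\dot G]\ne x[\dot G]$. An automorphism $g$ of $B$ acts on names in the usual
way, so that $(gx)[gH]=x[H]$. It takes $X$-names to $X$-names, and it preserves
$x$ iff $\bv{gx=x}=1$.

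We shall call \emph{admissible} either all local automorphisms or, in a measure
algebra, those which preserve a given measure. Let $[H]$ be the set of all $hH$
with $h$ admissible. In the first case $[H]=\Omega$. A name $x$ is \emph{steady
on $p$} if it is preserved by each admissible $h$ whose domain and range are
below $p$.

\begin{lemma}\label{steady}
For $H\in\Omega$, the set $x[H]$ is $\ODV([H])$ iff $x$ is steady on some
$p\in H$.
\end{lemma}

\begin{proof}
If $x$ is steady on $p\in H$, then $x[H]$ is the common value of $x[H']$ for all
$H'\in[H]$ containing $p$. Conversely, let $p\in H$ force that a certain formula
defines $x$ from $[\dot G]$. An admissible map changes neither the extension nor
the class of the generic ultrafilter, so $x$ is steady on $p$.
\end{proof}

\section{Cohen-generic and collapse case}\label{coh}

This section proves case (I) of Theorem~\ref{main} and prepares case (II). We
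work in two settings at once.
\begin{itemize}
\item[(C)] $B$ is the completion of $\lambda^{<\omega}$, and all local
automorphisms are admissible.
\item[(M)] $B$ is the measure algebra of an atomless standard probability space,
which we identify with $2^\omega$. Its measure is $\mu$, the $\mu$-preserving
maps are admissible, and $\lambda=\omega$.
\end{itemize}
In both settings $\cc=|\cP(\lambda)^V|$ in $N$, and each $B\res q$ is isomorphic
to $B$, with the measure normalized in (M). We assume that $|X|<\cc$.

\begin{proposition}\label{fusion}
Every $X$-name is steady on a dense set of conditions.
\end{proposition}

The next lemma supplies one step of the construction.

\begin{lemma}\label{triple}
Let $x_s$, $s\in S$, be finitely many $X$-names, and $\varnothing\ne J\subseteq
S$. Let $q$ be a condition such that no $x_s$ with $s\in J$ is steady on a
condition $\le q$. Then there are pairwise disjoint conditions $q_0,q_1,q_2\le q$
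and admissible maps $h_1:q_0\to q_1$, $h_2:q_0\to q_2$ such that $h_1$ preserves
all $x_s$, while $h_2$ changes $x_s$ for at least half of the $s\in J$.
\end{lemma}

\begin{proof}
Let $G\ni q$ be generic. There are $\cc$ generators in $[G]$ which contain $q$.
Indeed, in (C) identify $B\res q$ with the completion of
$(\lambda\times2)^{<\omega}$, and let each $Z\in\cP(\lambda)^V$ exchange
$\langle\xi,0\rangle$ with $\langle\xi,1\rangle$ for $\xi\in Z$. In (M) use the
translations of $2^\omega$. As $|X^S|<\cc$, two of these generators give the
same values to all $x_s$. Restricting an admissible map between them, we get
disjoint $q',q''\le q$ and an admissible $h:q'\to q''$ preserving all $x_s$.

Now let $G\ni q'$ be generic, and $Y=\{H\in[G]:q'\in H\}$. We claim that some
$H,H'\in Y$ satisfy $x_s[H]\ne x_s[H']$ for at least half of the $s\in J$.
Suppose not. Let $v_H\in\ell^2(J\times X)$ be the indicator of
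$\{\langle s,x_s[H]\rangle:s\in J\}$, and let $v$ be the point of least norm in
the closed convex hull of $\{v_H:H\in Y\}$. Then $v$ is $\ODV([G])$, it is
non-negative, and $\sum_zv(s,z)\le1$ for each $s$. All scalar products
$(v_H,v_G)$ are at least $(|J|+1)/2$, hence so is $(v,v_G)$. Therefore, for some
$s\in J$, the set $x_s[G]$ is the only $z$ with $v(s,z)>1/2$. By
Lemma~\ref{steady}, $x_s$ is steady on a condition below $q'$, a contradiction.

Restricting an admissible map from $H$ to $H'$, we get disjoint $q_0,q_2\le q'$
and $h_2:q_0\to q_2$ as required. Let $h_1$ be the restriction of $h$ to $q_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{fusion}]
Suppose the contrary. Passing to some $B\res p$, we can assume that an $X$-name
$x$ is steady on no condition. We argue in $V$. Fix a list
$\langle t_n\rangle_{n<\omega}$ of $3^{<\omega}$ with $|t_n|\le n$.

\smallskip\noindent\textbf{The construction.}
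We define conditions $E_n$, partitions $\cA_n$ of $E_n$, and admissible maps
$h^n_0,h^n_1,h^n_2$ with domain $E_{n+1}$ whose ranges partition $E_n$. For
$s\in3^n$ put
\[
\iota_s=h^0_{s(0)}\circ h^1_{s(1)}\circ\dots\circ h^{n-1}_{s(n-1)} .
\]
These maps have domain $E_n$, and their ranges partition $1$. Begin with
$E_0=1$, $\cA_0=\{1\}$, and $\iota_\varnothing$ the identity.

At step $n$, let $x_s$ $(s\in3^n)$ be $X$-names such that $x_s[H]=x[\iota_sH]$
whenever $E_n\in H$. None of them is steady on a condition $\le E_n$. Split each
$a\in\cA_n$ into conditions $a_\xi$, $\xi<\lambda$, with
$\mu(a_\xi)=2^{-\xi-1}\mu(a)$ in (M). Below each $a_\xi$ take a maximal family
of pairwise disjoint triples $q_0,q_1,q_2$, with maps $h_1,h_2$, as in
Lemma~\ref{triple} for $J=\{s\in3^n:t_n\subseteq s\}$. By the lemma this family
exhausts $a_\xi$.

Let $E_{n+1}$ be the join of all the $q_0$, let $h^n_0$ be the identity on it,
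and obtain $h^n_1,h^n_2$ by gluing the maps $h_1,h_2$. Let $\cA_{n+1}$ be a
partition of $E_{n+1}$ which refines the elements $a_\xi\wedge E_{n+1}$, and is
so fine that each $\iota_s(a')$ with $s\in3^{n+1}$, $a'\in\cA_{n+1}$ decides the
first $n+1$ terms of the generic sequence.

Let $A_n$ be the complete subalgebra with atoms $\iota_s(a)$, where $s\in3^n$,
$a\in\cA_n$. These algebras increase. Their union $A$ contains all cylinders, so
it is dense in $B$, in the sense of order in (C) and of the measure metric in
(M). Put
\[
c_{n\xi}=\bigvee\{\iota_s(a_\xi):s\in3^n,\ a\in\cA_n\}\in A_{n+1}.
\]

A permutation $\rho$ of $\{0,1,2\}$ gives an admissible automorphism
$\rho^{(n)}$ of $B$, defined by
$\rho^{(n)}\iota_{s^\frown i}=\iota_{s^\frown\rho(i)}$ for $s\in3^n$. It is the
identity on $A_n$. For $m>n$ it permutes the maps $\iota_s$, $s\in3^m$, by acting
on the entry $s(n)$. Hence these automorphisms map each $A_m$ onto itself, fix
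every $c_{k\xi}$, and commute for distinct $n$. Let
\[
\tau_n=(0\,1)^{(n)},\qquad \sigma_n=(1\,2)^{(n)},\qquad
\tau'_n=\sigma_n\tau_n\sigma_n=(0\,2)^{(n)},\qquad b_n=\bv{\tau'_nx\ne x}.
\]
By the choice of the maps $h_1$, each $\tau_n$ preserves $x$. The choice of the
maps $h_2$ gives the following.
\begin{itemize}
\item[$(*)$] If $q=\iota_t(a)$ is an atom of $A_m$, and $t=t_n$, then
$q\wedge b_n\wedge c_{n\xi}\ne0$ for all $\xi<\lambda$. In (M), its measure is
at least $\frac13 2^{-\xi-1}\mu(q)$.
\end{itemize}
Indeed, $q\wedge c_{n\xi}$ is the join of all $\iota_s(a'_\xi)$, where
$t\subseteq s\in3^n$ and $a'\in\cA_n$, $a'\le a$. In (M) it has measure
$2^{-\xi-1}\mu(q)$. For each triple used below such an $a'_\xi$, at least half
of these $s$ satisfy $\iota_s(q_0\vee q_2)\le b_n$.

\smallskip\noindent\textbf{Many elements of $X$.}
For $Z\subseteq\lambda$ put $c_{nZ}=\bigvee_{\xi\in Z}c_{n\xi}$. Let
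$\sigma_{nZ}$ be $\sigma_n$ below $c_{nZ}$ and the identity elsewhere. These are
commuting involutions, and only those with $n<m$ move elements of $A_m$. So their
product over all $n$ is an involution of $A$, measure-preserving in (M), and it
extends to an admissible involution $\pi_Z$ of $B$. Put $x_Z=\pi_Zx$. The
automorphism $\pi_Z\tau_n\pi_Z$ equals $\tau'_n$ below $c_{nZ}$ and $\tau_n$
elsewhere. Therefore
\begin{equation}\label{pattern}
\bv{\tau_nx_Z\ne x_Z}=\pi_Z(b_n\wedge c_{nZ})\le c_{nZ}.
\end{equation}

Let $\xi\in Z\setminus Z'$, and suppose that $p=\bv{x_Z=x_{Z'}}\ne0$. Below
$p\wedge\tau_np$ the Boolean values \eqref{pattern} for $Z$ and $Z'$ agree. Hence
\begin{equation}\label{disj}
p\wedge\tau_np\wedge\pi_Z(b_n\wedge c_{n\xi})=0\qquad\text{for all }n.
\end{equation}
By density there is an atom $q$ of some $A_m$ with $q\le p$ in (C), or with
$\mu(q-p)<\frac16 2^{-\xi-1}\mu(q)$ in (M). Write $\pi_Zq=\iota_t(a)$, where
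$t\in3^m$, $a\in\cA_m$, and let $t=t_n$. Then $n\ge m$, so $\tau_nq=q$. By
\eqref{disj},
\[
\pi_Z(\pi_Zq\wedge b_n\wedge c_{n\xi})\ \le\ (q-p)\vee\tau_n(q-p),
\]
which contradicts $(*)$. Thus the $X$-names $x_Z$, $Z\subseteq\lambda$, are
forced to be pairwise distinct. This contradicts $|X|<\cc$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, case {\rm(I)}]
An $X$-name $x$ is steady on some $p\in G$ by Proposition~\ref{fusion}. As
$[G]=\Omega$ is $\ODV$, so is $x[G]$, by Lemma~\ref{steady}.
\end{proof}

\section{Solovay-random case}\label{ran}

We now turn to case (II). Let $B$ be the measure algebra, with measure $\mu$,
and $|X|<\cc$. The \emph{modulus} of a local automorphism $h:p\to q$ is the real
function $f$ on $p$, unique modulo null sets, such that
$\mu(hb)=\int_be^f\,d\mu$ for all $b\le p$. Moduli add under composition.

To handle a non-zero modulus, we shall apply Proposition~\ref{fusion} to a
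second measure, provided by the next lemma. The maps $S_j$ and $R_t$ in it are
point maps, which we identify with the automorphisms of $B$ that they induce.

\begin{lemma}\label{second}
Let $f$ be a measurable real function. There are a probability measure $\nu$
equivalent to $\mu$, finite-valued measurable functions $f_j$, and
$\nu$-preserving automorphisms $S_j$ $(j<\omega)$ and $R_t$ $(t\in\mathbb R)$
such that:
\begin{enumerate}
\item[\rm(i)] for every $b\in B$, $\nu(b\mathbin\triangle S_j^{-1}b)\to0$ as
$j\to\infty$, and $\nu(b\mathbin\triangle R_t^{-1}b)\to0$ as $t\to0$;
\item[\rm(ii)] the modulus of $S_j$ is $f-f_j$, and that of $R_t$ is $t$,
outside sets whose $\nu$-measure tends to $0$ as $j\to\infty$, respectively
$t\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Represent $\mu$ as the product measure on $[0,1)^\omega$. Choose
$k_0<k_1<\cdots$ and finite-valued functions $f_n$, depending only on the
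coordinates below $k_n$, such that $\mu\{|f-f_n|>4^{-n}\}<2^{-n}$. Put
$\delta_n=f_n-f_{n-1}$ for $n\ge1$. Almost everywhere, $f_n\to f$ and
$|\delta_n|\le5\cdot4^{-n}$ for all large $n$.

Reparametrize each coordinate $k_n$ so that its $\mu$-distribution has density
proportional to $\exp(2^{-n}u)$, $u\in[0,1)$. Let $\nu$ be the product Lebesgue
measure in the new coordinates. Then $d\mu/d\nu$ is a constant multiple of
$e^{a}$, where $a(w)=\sum_n2^{-n}w(k_n)$. Hence a $\nu$-preserving automorphism
$S$ has modulus $a\circ S-a$.

Let $R_t$ add $t$ to $w(k_0)$, modulo $1$. Let $S_j$ add $2^n\delta_n(w)$ to
$w(k_n)$, modulo $1$, for all $n>j$. As $\delta_n$ depends only on coordinates
below $k_n$, the map $S_j$ is a $\nu$-preserving Borel bijection. It fixes the
coordinates below $k_{j+1}$, so (i) follows by approximating $b$ with sets that
depend on finitely many coordinates.

The claim about $R_t$ in (ii) is clear. The set where
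$|\delta_n|\le5\cdot4^{-n}$ and $w(k_n)+2^n\delta_n(w)\notin[0,1)$ has
$\nu$-measure at most $5\cdot2^{-n}$. By the Borel--Cantelli lemma, for almost
every $w$ and all large $j$ no reduction modulo $1$ occurs in $S_jw$. In this
case $a(S_jw)-a(w)=\sum_{n>j}\delta_n(w)=f(w)-f_j(w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, case {\rm(II)}]
Let $x$ be an $X$-name. By Proposition~\ref{fusion} it is steady on some
$p\in G$, with respect to $\mu$. Every condition of measure at most $\mu(p)$ can
be mapped below $p$ with $\mu$ preserved. So each class $[H]$ has members
$H'\ni p$, and they all give the same value $x[H']$. Assigning this value to $H$,
we obtain a new $X$-name with the same $G$-value. Thus we can assume that
\emph{all $\mu$-preserving local automorphisms preserve $x$}.

We show that an arbitrary local automorphism $h$ preserves $x$. Then $x[G]$ is
$\ODV$ by Lemma~\ref{steady}. Apply Lemma~\ref{second} to the modulus $f$ of
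$h$, extended by $0$. By Proposition~\ref{fusion}, $x$ is steady with respect to
$\nu$ on a dense set of conditions. Let $p'\le\operatorname{dom}h$ be any such
condition.

Let $P$ be the set of all $t\in\mathbb R$ such that some local automorphism of
constant modulus $t$ preserves $x$. Any two conditions have subconditions
related by a $\mu$-preserving map. Inserting such maps into compositions, we see
that $P$ is an additive group. We also see that if $t\in P$ then \emph{every}
local automorphism of constant modulus $t$ preserves $x$, since it differs
locally from a given one by $\mu$-preserving maps on both sides. For all
sufficiently small $|t|$, there is a condition below $p'$ on which $R_t$ has
modulus $t$ and which $R_t$ maps below $p'$. This restriction of $R_t$ preserves
$x$. So $P$ contains a neighbourhood of $0$, and $P=\mathbb R$.

Similarly, for large $j$ there is a condition $p''\le p'$ with $S_jp''\le p'$,
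on which $S_j$ has modulus $f-f_j$ and $f_j$ is constant. The restriction of
$S_j$ to $p''$ preserves $x$, by the choice of $p'$. The restriction of
$hS_j^{-1}$ to $S_jp''$ has constant modulus, so it preserves $x$ too. Hence the
restriction of $h$ to $p''$ preserves $x$. Such conditions $p''$ are dense below
$\operatorname{dom}h$, so $h$ preserves $x$.
\end{proof}

\section{Dominating case}\label{dom}

For case (III) we use the usual form of the forcing. A condition is a pair
$\langle s,f\rangle\in\omega^{<\omega}\times\omega^\omega$, and it says that the
generic real belongs to
\[
[s,f]=\{e\in\omega^\omega:s\subset e\text{ and }e(m)\ge f(m)\text{ for all }
m\ge|s|\}.
\]
Let $N=V[d]$ and $|X|<\cc$. We identify generators with the corresponding
generic reals. The set $\Omega$ is closed under finite changes. A real is
\emph{dominating} if it eventually dominates each real of $V$. The pointwise and
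eventual orders are $\le$ and $\le^*$.

\begin{lemma}\label{quot}
Let $y\in N$ be dominating and $y\le d$. Then $N$ is either $V[y]$ or a Cohen
extension of $V[y]$, and all elements of $X$ are $\ODV(y)$.
\end{lemma}

\begin{proof}
Let $\dot y$ be a name for $y$ forced to have both properties, and let $B_0$ be
the complete subalgebra generated by the values $\bv{\dot y(m)=k}$. Any condition
$\langle s_0,f\rangle$ has an extension, with some stem $s$, which forces
$\dot y(m)\ge f(m)$ for all $m\ge|s|$. Then
\[
0<\bv{s\subset\dot d}\wedge\bv{\forall m\ge|s|\ \dot y(m)\ge f(m)}
\le\langle s_0,f\rangle,
\]
and the second term of the meet belongs to $B_0$. So the stems give a countable
dense subset of the quotient forcing over $V[G\cap B_0]=V[y]$. This proves the
first assertion.

By case (I) over the ground model $V[y]$, or trivially if $N=V[y]$, each element
of $X$ is definable from parameters in $V[y]$. These parameters are $\ODV(y)$,
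because $G\cap B_0$ is the only $V$-generic ultrafilter on $B_0$ which evaluates
$\dot y$ as $y$.
\end{proof}

Call $\zeta\in\omega^\omega\cap V$ \emph{slow} if it is non-decreasing and
unbounded, and $\zeta(m)\le m$ for all $m$. For $e\in\omega^\omega$ put
\[
\hat e(m)=\min_{k\ge m}e(k),\qquad\Phi_\zeta(e)=\zeta\circ\hat e\circ\zeta .
\]
The real $\Phi_\zeta(e)$ is non-decreasing, $\Phi_\zeta(e)\le e$, and
$\Phi_\zeta(e)$ is dominating if $e$ is.

We need two results of Palumbo \cite[Theorem~3 and the proof of Theorem~4]{Pal}.
First, $\hat d$ is generic over $V$ for the version of the forcing with
non-decreasing stems. Second, as a consequence of such genericity, for each
dominating $y\in V[\hat d]$ there are non-decreasing unbounded $z_0,z_1\in V$
with $z_0\circ\hat d\circ z_1\le^*y$.

\begin{lemma}\label{lower}
For any countable set $Y\in N$ of dominating reals there is a slow $\zeta$ such
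that $\Phi_\zeta(d)\le^*y$ for all $y\in Y$.
\end{lemma}

\begin{proof}
By the ccc, each countable subset of $V$ in $N$ is covered by a set countable in
$V$. Countably many slow functions in $V$ have a slow lower bound with respect
to $\le^*$. So it suffices to treat a single $y$.

By Palumbo's theorem we only have to find a dominating real $y'\le y$ in
$V[\hat d]$. By Lemma~\ref{quot} we can assume that $N=V[\hat d][c]$, where $c$
is a Cohen real over $V[\hat d]$. Fix a Cohen name for $y$. For $u\subset c$ let
$y_u(m)$ be the least value of $y(m)$ forced by an extension of $u$. Then
$y_u\in V[\hat d]$ and $y_u\le y$, and each $g\in\omega^\omega\cap V$ satisfies
$g\le^*y_u$ for some $u\subset c$. If no $y_u$ were dominating, then a real of
$V$ eventually dominating countably many witnesses would contradict this.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, case {\rm(III)}]
We argue in $N$. If $e,e'\in\Omega$ and $e\in[s,f]$, then
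$e\res n\cup e'\res[n,\omega)$ belongs to $[s,f]$ for all large $n$. So
Lemma~\ref{basic}(i) implies:
\begin{itemize}
\item[$(\dagger)$] if $e,e'\in\Omega$, then each $\ODV$ property of $e$ is
shared by $e\res n\cup e'\res[n,\omega)$ for all large $n$.
\end{itemize}

\noindent\textbf{Step 1: finite changes.}
Let $x\in X$. By Lemma~\ref{quot} there are $\ODV$ functions $F_0,F_1$ with
$x=F_0(\lfloor d/2\rfloor)=F_1(\lfloor(d+1)/2\rfloor)$. By Lemma~\ref{basic}(i)
we have
\[
F_0(\lfloor e/2\rfloor)=F_1(\lfloor(e+1)/2\rfloor)\in X
\]
for all generators $e$ in some set $[s,f]\ni d$. Changing one entry of $e$ by $1$
leaves one of the two arguments unchanged. So any two generators in $[s,f]$ which
differ finitely give the same value. Every generator differs finitely from one in
$[s,f]$. Thus we get an $\ODV$ function $F:\Omega\to X$, invariant under finite
changes, with $F(d)=x$. It suffices to prove that $F$ is constant.
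\textbf{Suppose that it is not.}

By Lemma~\ref{basic} there is an automorphism $T\in V$ of $B$ such that
$F(Te)\ne F(e)$ for all generators $e$ compatible with a certain condition. Let
$\Delta\in V$ be the countable group generated by $T$ and the automorphisms which
exchange two stems of equal length. Its orbits in $\Omega$ are closed under
finite changes, so $F$ is non-constant on every orbit.

Apply Lemma~\ref{lower} to the orbit of $d$, and write $\Phi=\Phi_\zeta$. Then
\begin{equation}\label{orbit}
\Phi(e)\le^*e'\quad\text{whenever $e,e'\in\Omega$ are in the same orbit.}
\end{equation}
Indeed, the set of all $e$ for which this holds for all $e'$ is $\ODV$, contains
$d$, and is closed under finite changes. By $(\dagger)$ it is $\Omega$.

\smallskip\noindent\textbf{Step 2: finite classes.}
Put $\Psi(e)=\Phi(\Phi(e))=\zeta\circ\Phi(e)\circ\zeta$. Call a finite subset $C$
of an orbit \emph{coherent} if $\Psi(u)\le v$ for all $u,v\in C$. Singletons are
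coherent. Fix a list $\langle s_k\rangle_{k<\omega}\in V$ of $\omega^{<\omega}$.
We define an $\ODV$ sequence of partitions $P_k$ of $\Omega$ into coherent sets,
beginning with the partition $P_0$ into singletons.

Join distinct $C,C'\in P_k$ by an edge if $C\cup C'$ is coherent, and there are
$e\in C$, $e'\in C'$, both extending $s_k$, with $F(e)\ne F(e')$. This graph has
a definable maximal matching, by the usual colouring argument
(cf.\ \cite[Section~7]{KM}). Namely, represent the ends of an edge by their
lexicographically least members $u<_{\rm lex}v$. Colour the edge by the first
$W\in\Delta$ with $Wu=v$, in a fixed list of $\Delta$ from $V$, together with the
shortest distinct initial segments $u\res n$, $v\res n$. Distinct edges of one
colour are disjoint, and there are countably many colours. Go through the
colours in turn, adding all edges disjoint from those already chosen. We obtain
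$P_{k+1}$ by merging the matched pairs.

\begin{claim}\label{matched}
Each $C\in P_k$ which contains an extension of $s_k$ is matched.
\end{claim}

\begin{proof}[Proof of the claim]
Suppose that $C$ is unmatched and $s_k\subset e\in C$. Write
$C=\{W_1e,\dots,W_re\}$, where $W_i\in\Delta$ and $W_1$ is the identity. Choose
$e'$ in the orbit of $e$ with $F(e')\ne F(e)$. Put
\[
e_n=e\res n\cup e'\res[n,\omega),\qquad C_n=\{W_1e_n,\dots,W_re_n\}.
\]
Then $F(e_n)\ne F(e)$. By \eqref{orbit} there is $m_1$ such that
\begin{equation}\label{tail}
\Phi(u)(m)\le\hat v(m)\quad\text{for all }m\ge m_1
\end{equation}
and all $u,v\in C\cup\{e'\}$. (We can write $\hat v$ rather than $v$ because
$\Phi(u)$ is non-decreasing.) Fix $m_0$ with $\zeta(m_0)\ge m_1$. By $(\dagger)$,
for all large $n$:
\begin{itemize}
\item $C_n$ is an unmatched element of $P_k$, and $s_k\subset e_n$;
\item \eqref{tail} holds for all $u,v\in C_n$;
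\item $W_ie_n\res m_0=W_ie\res m_0$ and
$\Psi(W_ie_n)\res m_0=\Psi(W_ie)\res m_0$ for all $i$.
\end{itemize}
Also $C_n\ne C$ for large $n$, since $e\ne e_n\to e$ and $C$ is finite. As $e$
tends to infinity, we can take such an $n$ with $e(n-1)=\hat e(n-1)$. Then
\[
\min(\hat e,\widehat{e'})\le\widehat{e_n}\le\max(\hat e,\widehat{e'}).
\]

Let $u\in C$ and $v\in C_n$. Below $m_0$, the inequalities $\Psi(u)\le v$ and
$\Psi(v)\le u$ follow from the coherence of $C$. If $m\ge m_0$ and $l=\zeta(m)$,
then $m\ge l\ge m_1$, and \eqref{tail} gives
\begin{align*}
\Psi(u)(m)&=\zeta(\Phi(u)(l))\le\zeta\bigl(\min(\hat e(l),\widehat{e'}(l))\bigr)
\le\Phi(e_n)(m)\le v(m),\\
\Psi(v)(m)&=\zeta(\Phi(v)(l))\le\zeta(\widehat{e_n}(l))
\le\max\bigl(\Phi(e)(m),\Phi(e')(m)\bigr)\le u(m).
\end{align*}
Thus $C\cup C_n$ is coherent. So the unmatched classes $C$ and $C_n$ are joined
by an edge, contrary to maximality.
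\end{proof}

\noindent\textbf{Step 3: an invariant real.}
For $e\in\Omega$ let $K(e)$ be the union of the $P_k$-classes of $e$, $k<\omega$.
The sets $K(e)$ partition $\Omega$. Let $y(e)$ be the pointwise minimum of
$K(e)$. The map $y$ is $\ODV$, and coherence gives $\Psi(e)\le y(e)\le e$. In
particular $y(d)$ is dominating. By Lemmas \ref{quot} and \ref{basic}(i), there
are an $\ODV$ function $F_2$ and a condition $\langle s,f\rangle$ with
$d\in[s,f]$ such that $F(e)=F_2(y(e))$ for all generators $e\in[s,f]$.

Choose $k$ so that $s\subseteq s_k\subset d$ and $y(d)(m)\ge f(m)$ for all
$m\ge|s_k|$. By Claim~\ref{matched}, $K(d)$ contains extensions $e,e'$ of $s_k$
with $F(e)\ne F(e')$. But $e,e'\ge y(d)$, so both belong to $[s,f]$, and
$y(e)=y(e')$. Hence $F(e)=F(e')$, a contradiction.
\end{proof}

\section{The Solovay model}\label{sol}

It remains to prove Theorem~\ref{rod} and case (IV) of Theorem~\ref{main}. Let
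$B$ be the completion of the set of finite partial functions $p$ on
$\kappa\times\omega$ with $p(\gamma,n)<\gamma$. Let $B_\lambda$ be the complete
subalgebra generated by the conditions with domain in $\lambda\times\omega$.
Then $B=\bigcup_{\lambda<\kappa}B_\lambda$. In $N$ we have $\kappa=\aleph_1=\cc$
and $2^{\aleph_1}=(2^\kappa)^V$. If $a\in N$ is a real, then $N$ is an extension
of $V[a]$ by the same forcing \cite{Sol}. We assume that $|X|<2^{\aleph_1}$, and
argue in $V$ up to the end of the proof of Lemma~\ref{support}.

A \emph{chain} is an increasing continuous sequence
$\langle\lambda_\alpha\rangle_{\alpha<\kappa}$ of infinite cardinals below
$\kappa$ such that $\lambda_{\alpha+1}>2^{\lambda_\alpha}$ and
$\operatorname{cf}\lambda_{\alpha+1}=\omega$. Write
$A_\alpha=B_{\lambda_\alpha}$. If $\alpha$ is a limit, then
$\bigcup_{\beta<\alpha}A_\beta$ is dense in $A_\alpha$. An element $b$ is
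\emph{full over $A_\alpha$} if it meets each non-zero element of $A_\alpha$.

Let $b\in A_{\alpha+1}$ be full over $A_\alpha$. In an $A_\alpha$-generic
extension, $\lambda_{\alpha+1}$ is an uncountable cardinal. The quotient of
$A_{\alpha+1}\res b$ has a dense set of this size and collapses it to $\omega$.
By the uniqueness of collapsing algebras \cite[Lemma~26.7]{Jech}, the quotient is
therefore equivalent to $\Coll(\omega,\lambda_{\alpha+1})$. So
$A_{\alpha+1}\res b$ is isomorphic over $A_\alpha$ to the completion of
$A_\alpha\times\Coll(\omega,\lambda_{\alpha+1})$, and we have the following.
\begin{itemize}
\item[$(\ddagger)$] If $b,b'\in A_{\alpha+1}$ are full over $A_\alpha$, and $S$
is an automorphism of $A_\alpha$, then there is an isomorphism
$\varphi:A_{\alpha+1}\res b\to A_{\alpha+1}\res b'$ such that
$\varphi(a\wedge b)=Sa\wedge b'$ for all $a\in A_\alpha$.
\end{itemize}

\begin{definition}
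Let $\mathbb F_\alpha$ be the free group with generators indexed by $i\le\alpha$.
For a sequence $\langle g_i\rangle_{i<\kappa}$ of automorphisms of $B$ and
$w\in\mathbb F_\alpha$, let $w_g$ be the result of substituting the $g_i$ in $w$.
The sequence is \emph{free} over a chain if:
\begin{enumerate}
\item[(a)] each $g_i$ maps every $A_\alpha$ onto itself, and is the identity on
$A_i$;
\item[(b)] for each $\alpha$ there is a \emph{marker}
$m_\alpha\in A_{\alpha+1}$, full over $A_\alpha$, such that the elements
$w_g(m_\alpha)$, $w\in\mathbb F_\alpha$, are pairwise disjoint and have join $1$.
\end{enumerate}
\end{definition}

Markers will arise as follows. Suppose that the $g_i$, $i\le\alpha$, permute the
possible values of the generic function at a point $(\gamma,0)$, where
$\lambda_\alpha\le\gamma<\lambda_{\alpha+1}$, and that the resulting action of
$\mathbb F_\alpha$ on $\gamma$ is free. Choose a transversal for its orbits which
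contains $0$. The event that the value at $(\gamma,0)$ lies in the transversal
is a marker.

\begin{lemma}\label{conj}
Let $\langle g_i\rangle$, $\langle h_i\rangle$ be free over the same chain, with
markers $m_\alpha$, $m'_\alpha$. There is an automorphism $S$ of $B$, equal to
the identity on $A_0$, such that $Sg_i=h_iS$ for all $i$.

Moreover, if $u_\alpha\le m_\alpha$ and $u'_\alpha\le m'_\alpha$ belong to
$A_{\alpha+1}$, and $u_\alpha$, $m_\alpha-u_\alpha$, $u'_\alpha$,
$m'_\alpha-u'_\alpha$ are full over $A_\alpha$, then we can have
$Su_\alpha=u'_\alpha$ for all $\alpha$.
\end{lemma}

\begin{proof}
We define $S\res A_\alpha$ by recursion, using density at limit steps. Given
$S\res A_\alpha$, take
$\varphi:A_{\alpha+1}\res m_\alpha\to A_{\alpha+1}\res m'_\alpha$ as in
$(\ddagger)$. For the second assertion apply $(\ddagger)$ to the two parts of the
marker separately, so that $\varphi(u_\alpha)=u'_\alpha$. Put
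\[
S(w_gb)=w_h\varphi(b)\qquad(w\in\mathbb F_\alpha,\ b\in A_{\alpha+1}\res m_\alpha).
\]
This determines an automorphism of $A_{\alpha+1}$ with $Sg_i=h_iS$ for
$i\le\alpha$. For $i>\alpha$, both $g_i$ and $h_i$ are the identity on
$A_{\alpha+1}$. The new map extends the old one: for $a\in A_\alpha$ it sends
$a\wedge w_gm_\alpha$ to $w_h(Sw_g^{-1}a\wedge m'_\alpha)=Sa\wedge w_hm'_\alpha$.
\end{proof}

\begin{lemma}\label{eventual}
If $\langle g_i\rangle$ is free and $x$ is an $X$-name, then $g_i$ preserves $x$
for all sufficiently large $i<\kappa$.
\end{lemma}

\begin{proof}
Let $\Gamma_\alpha$ be the free group on the set of pairs $\langle i,v\rangle$,
where $i\le\alpha$ and $v:\alpha\to2$. Let it act freely on the cardinal
$\gamma_\alpha=2^{\lambda_\alpha}$. For $i<\kappa$ and $\xi:\kappa\to2$, let
$g_{i\xi}$ be the automorphism which, for every $\alpha\ge i$, acts on the value
at $(\gamma_\alpha,0)$ by the generator $\langle i,\xi\res\alpha\rangle$, and
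leaves all other values unchanged. The sequence $\langle g_{i0}\rangle$, where
$0$ is the zero function, is free. By Lemma~\ref{conj}, replacing $x$ with $Sx$,
we can assume that $g_i=g_{i0}$.

\textbf{Suppose that} for unboundedly many $i$ some condition forces $g_ix\ne x$.
By the $\Delta$-system lemma we can assume that these conditions are $r\cup t_i$,
where the $t_i$ have pairwise disjoint domains.

Now take any $i$ with $r\in A_i$. Fix a list of fewer than $2^\kappa$ names which
is forced to enumerate $X$. For each $\xi$, some finite condition below $r$
forces $g_{i\xi}x$ to equal a particular name of the list. There are only
$\kappa$ finite conditions, so one of them forces $g_{i\xi}x=g_{i\eta}x$ for some
$\xi\ne\eta$. Its image under $g_{i\xi}^{-1}$ extends $r$ and forces $k_ix=x$,
where $k_i=g_{i\xi}^{-1}g_{i\eta}$. Apply the $\Delta$-system lemma to these
images too, and let $r'\le r$ be the root.

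We can now choose, by recursion, a continuous increasing sequence
$\langle\alpha_j\rangle_{j<\kappa}$ with $r'\in A_{\alpha_0}$ and
$\alpha_{j+1}=\beta_j+1$, together with the following objects:
\begin{itemize}
\item automorphisms $h^0_j=g_i$ and $h^1_j=k_{i'}$, where
$\alpha_j\le i,i'\le\beta_j$, and the two functions $\xi,\eta$ which define
$k_{i'}$ differ below $\beta_j$;
\item non-empty finite conditions $t^0_j,t^1_j$, with domains in
$[\lambda_{\alpha_j},\lambda_{\beta_j})\times\omega$, such that $r'\cup t^0_j$
forces $h^0_jx\ne x$ and $r'\cup t^1_j$ forces $h^1_jx=x$.
\end{itemize}
The cardinals $\lambda_{\alpha_j}$ form a chain, with algebras
$D_j=A_{\alpha_j}$. For every $z:\kappa\to2$, the sequence
$\langle h^{z(j)}_j\rangle_{j<\kappa}$ is free over this chain. Indeed, its terms
with indices $\le j$ act at $(\gamma_{\beta_j},0)$ by non-trivial elements of
$\Gamma_{\beta_j}$ written in pairwise disjoint sets of generators, and such
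elements generate a subgroup freely.

Let $c_j$ be the event that the value at $(\gamma_{\beta_j},0)$ is $0$. Then
$t^{z(j)}_j\wedge c_j$ is below the marker just described. Both it and the rest
of the marker are full over $D_j$, as they are non-zero and involve only
coordinates $\ge\lambda_{\alpha_j}$. Put $u_j=t^0_j\wedge c_j$. By
Lemma~\ref{conj} there are automorphisms $S_z$ with
\[
S_zr'=r',\qquad S_zh^{z(j)}_j=h^0_jS_z,\qquad S_z(t^{z(j)}_j\wedge c_j)=u_j .
\]
Let $x_z=S_zx$. Then $r'\wedge u_j$ forces $h^0_jx_z\ne x_z$ if $z(j)=0$, and
forces $h^0_jx_z=x_z$ if $z(j)=1$.

Let $z,z'$ differ on an unbounded set, and suppose that
$p=r'\wedge\bv{x_z=x_{z'}}\ne0$. Take $j$ with $p\in D_j$ and $z(j)\ne z'(j)$.
As $h^0_jp=p$, the condition $p$ also forces $h^0_jx_z=h^0_jx_{z'}$. But
$p\wedge u_j\ne0$, a contradiction. Thus $r'$ forces $x_z\ne x_{z'}$. There are
$2^\kappa$ functions $z$ which pairwise differ on unbounded sets, and this
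contradicts $|X|<2^{\aleph_1}$.
\end{proof}

\begin{lemma}\label{support}
For each $X$-name $x$ there is $\lambda<\kappa$ such that $x$ is preserved by all
automorphisms which are the identity on $B_\lambda$.
\end{lemma}

\begin{proof}
Suppose not. We build a chain by recursion, with $\lambda_0=\omega$. Given
$\lambda_\alpha$, choose an automorphism $T_\alpha$ which is the identity on
$A_\alpha$ and does not preserve $x$. Closing off in $\omega$ steps, choose
cardinals $\lambda'_\alpha>2^{\lambda_\alpha}$ and
$\lambda_{\alpha+1}>\lambda'_\alpha$ of cofinality $\omega$ such that each $T_i$,
$i\le\alpha$, maps $B_{\lambda'_\alpha}$ and $A_{\alpha+1}$ onto themselves. Then
$\langle T_i\rangle$ satisfies (a).

Next we define automorphisms $g_i$ such that both $\langle g_i\rangle$ and
$\langle T_ig_i\rangle$ are free. Their restrictions to $A_\alpha$ are defined by
recursion, with density used at limits, and $g_i$ is the identity on $A_\alpha$
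for $i\ge\alpha$. At a successor step, let $\mathbb F_\alpha$ act freely on
$\lambda_\alpha$ and on $\lambda'_\alpha$, and let $i\le\alpha$.

Extend $g_i$ from $A_\alpha$ to $B_{\lambda'_\alpha}$, letting it act on the
value at $(\lambda_\alpha,0)$ by the $i$th generator, and trivially on the other
new coordinates. This provides a marker for $\langle g_i\rangle$. Now
$h_i=T_ig_i$ is an automorphism of $B_{\lambda'_\alpha}$. Extend it to
$A_{\alpha+1}$ in the same way, using the point $(\lambda'_\alpha,0)$. This
provides a marker for $\langle h_i\rangle$. Finally put $g_i=T_i^{-1}h_i$ on
$A_{\alpha+1}$.

By Lemma~\ref{eventual}, both $g_i$ and $T_ig_i$ preserve $x$ for large $i$. Then
so does $T_i$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rod}]
Adjoining the real parameter to the ground model, we can assume that $X$ is
$\ODV$. Let $x$ be an $X$-name, and take $\lambda$ as in Lemma~\ref{support}.

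Let $H\ne G$ be a generator with $H\cap B_\lambda=G\cap B_\lambda$. By
Lemma~\ref{basic}(ii), $H=hG$ for some $h:p\to q$. We can assume that
$p\wedge q=0$ and that $p$ forces
$h\dot G\cap B_\lambda=\dot G\cap B_\lambda$. Then $h(a\wedge p)=a\wedge q$ for
all $a\in B_\lambda$. So the involution which extends $h$ is the identity on
$B_\lambda$, and $x[H]=x[G]$. It follows that $x[G]$ is $\ODV(G\cap B_\lambda)$.
As $\lambda$ is countable in $N$, this parameter is $\RODV$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, case {\rm(IV)}]
Now $X$ is countable. What remains is the standard argument for definable
equivalence relations with countably many classes, cf.\ \cite{Stern,KL18}. By
the previous proof, any $x\in X$ equals $F(g)$, where $F$ is an $\ODV$ function
and $g$ is $V$-generic for some $Q=\Coll(\omega,{<}\lambda)$, $\lambda<\kappa$.

The model $N$ is a Levy extension of $V[g']$ for each $V$-generic $g'\subseteq Q$
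in $N$. So, by homogeneity, any $\ODV$ property of $g'$ is shared by all generic
filters containing some $p\in g'$. The same holds for $Q\times Q$. In particular
there is $p_0\in g$ such that $F(g')\in X$ for all generic $g'\ni p_0$.

Call $p\in Q$ \emph{good} if $F$ is constant on the generic filters containing
$p$. The set of good conditions belongs to $V$. We check that it is dense below
$p_0$. Given $p\le p_0$, there are in $N$ uncountably many pairwise mutually
generic filters containing $p$. Two of them have the same $F$-value. Hence there
are $p',p''\le p$ such that $F(g')=F(g'')$ for all generic pairs with $p'\in g'$,
$p''\in g''$. If $g_1,g_2\ni p'$ are $V$-generic, choose $g''\ni p''$ generic over
$V[g_1,g_2]$. Then $F(g_1)=F(g'')=F(g_2)$, so $p'$ is good.

Thus $g$ contains a good condition, and $x$ is definable from it.
\end{proof}

\section{Problems}

The fusion in Section~\ref{coh} has length $\omega$, and the markers of
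Section~\ref{sol} need large antichains. For these reasons our proofs do not
settle the following question.

\begin{problem}
Does Theorem~\ref{main} hold for the forcings which add $\theta$ Cohen reals, or
$\theta$ random reals, for every uncountable $\theta$?
\end{problem}

\begin{problem}
Does it hold for the Laver, Mathias, Silver and tree Hechler extensions? For the
last of these, the analogue of the theorem of Palumbo used in Lemma~\ref{lower}
fails \cite{Pal}.
\end{problem}

{\small
\begin{thebibliography}{99}

\bibitem{BBM} I.~Ben Yaacov, A.~Berenstein, J.~Melleray, Polish topometric
groups, \emph{Trans. Amer. Math. Soc.} 365 (2013), 3877--3897.

\bibitem{Ch1} J.~Z.~Chen, Countable OD sets in a Cohen extension contain only OD
members: A proof by GPT-6 Astra, unpublished note, September 2026.

\bibitem{Ch2} J.~Z.~Chen, The perfect set property for ordinal-definable sets in
single-real extensions, arXiv:2611.40822.

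\bibitem{EK} A.~Enayat, V.~Kanovei, An unpublished theorem of Solovay,
revisited, arXiv:2001.11058.

\bibitem{Gri} S.~Grigorieff, Intermediate submodels and generic extensions in set
theory, \emph{Ann. of Math.} 101 (1975), 447--490.

\bibitem{GL} M.~Groszek, R.~Laver, Finite groups of OD-conjugates,
\emph{Period. Math. Hungar.} 18 (1987), 87--97.

\bibitem{HHLS} W.~Hodges, I.~Hodkinson, D.~Lascar, S.~Shelah, The small index
property for $\omega$-stable $\omega$-categorical structures and for the random
graph, \emph{J. London Math. Soc.} 48 (1993), 204--218.

\bibitem{Jech} T.~Jech, \emph{Set Theory}, third millennium edition, Springer,
2003.

\bibitem{KL17} V.~Kanovei, V.~Lyubetsky, A countable definable set of reals
containing no definable elements, arXiv:1408.3901.

\bibitem{KL18} V.~Kanovei, V.~Lyubetsky, Countable OD sets of reals belong to the
ground model, \emph{Arch. Math. Logic} 57 (2018), 285--298; arXiv:1609.01032.

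\bibitem{KL21} V.~Kanovei, V.~Lyubetsky, On Russell typicality in set theory,
arXiv:2111.07654.

\bibitem{KM} A.~S.~Kechris, B.~D.~Miller, \emph{Topics in Orbit Equivalence},
Lecture Notes in Math. 1852, Springer, 2004.

\bibitem{LS} D.~Lascar, S.~Shelah, Uncountable saturated structures have the
small index property, \emph{Bull. London Math. Soc.} 25 (1993), 125--131.

\bibitem{Pal} J.~Palumbo, Unbounded and dominating reals in Hechler extensions,
\emph{J. Symbolic Logic} 78 (2013), 275--289; arXiv:1201.2932.

\bibitem{Sol} R.~M.~Solovay, A model of set-theory in which every set of reals is
Lebesgue measurable, \emph{Ann. of Math.} 92 (1970), 1--56.

\bibitem{Stern} J.~Stern, On Lusin's restricted continuum problem,
\emph{Ann. of Math.} 120 (1984), 7--37.

\end{thebibliography}
}

\end{document}
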